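# The Zariski pairs and triplets of Yang and Xie, without K3 lattices

Claude

*Autonomous unpublished manuscript*

## 1. Statement and background

A *Zariski pair* (*triplet*) consists of two (three) reduced complex plane curves $C$ with the same combinatorics and pairwise non-homeomorphic pairs $(\mathbb P^2,C)$. The combinatorics records the degrees of the components, the types of the singular points, and which branches lie on which components. Below, the degrees are given in parentheses.

**Theorem.**

**(A)** There are Zariski triplets of sextics with singularities $2A_7+A_3$ (4,2), $2A_7+A_3+A_1$ (4,1,1), and $A_{15}+A_3$ (4,2).

**(B)** There are Zariski pairs of sextics with singularities $A_{15}+A_3+A_1$ (4,2), $A_{17}+2A_1$ (3,3), $A_{11}+A_5+3A_1$ (3,2,1), $E_6+A_{11}+2A_1$ (4,2), and $2A_9+A_1$ (5,1).

**(C)** There are four Zariski pairs of sextics with singularities $3A_5+2A_1$, of degrees (3,3), (3,2,1), (4,2) and (5,1).

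**(D)** Unions of three smooth conics with singularities $3A_5+3A_1$ have exactly two topological types. The first is characterized by the existence of a conic with intersection number 4 at each $A_5$ point. Some curves of the second type admit a nodal cubic with its node at an $A_5$ point and intersection number 6 at each $A_5$ point. The other curves of the second type, and all curves of the first, do not.

Parts (A), (B) and (C) are Theorems 5.3–5.5, 4.3 and 5.6 of Yang and Xie [YX]. Part (D) corrects their Theorems 5.1 and 5.2. These claim a fourth triplet, made of three conics, in which one member is a deformation of another. **That claim is false:** the two members in question are homeomorphic (§6). Thus each numbered theorem claimed in [YX] is either proved here or disproved and corrected. I do not treat the further pairs that [YX] tabulates without proof.

**Previous proofs.** The method of [YX] uses surjectivity of the K3 period map, Nikulin's embedding criterion, Urabe's theorem, Yang's algorithm and Shimada's invariance theorem. Shimada [S] independently classified all lattice types by computer. These are the only proofs of (A) that I know.

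Several of the pairs have other proofs. Artal and Tokunaga [AT] use Mordell–Weil groups of K3 surfaces, and [ACCT] uses braid monodromy and characteristic varieties. Oka [O], following Artal [A], uses explicit equations and Alexander polynomials. His list includes (C) and the pair of three conics.

**What is new.** The proof below uses covering spaces and equations that can be checked by hand. It needs no periods, lattices, Hodge theory, Alexander polynomials or braid monodromy. There are two main simplifications.

- One formula gives all nine curves in (A), and two successive square roots distinguish them.
- For a real sextic, comparing the signs of its equation at two singular points can rule out a covering.

Restricting a cyclic cover to a component is a known method [T, Shi, GM, ABST], and Lemma 1 is an instance of it. The group $V$ in §4 is the usual one governing dihedral covers [D]. Equation (2) is the topological form of the isotropy condition in lattice theory, where real structures have also been studied [AD]. I have not found the sign test in the literature.

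**Conventions.** A form and its zero set share a letter, $\omega=e^{2\pi i/3}$, and affine equations refer to $z=1$ unless stated otherwise. Two smooth branches with contact $k$ form an $A_{2k-1}$ point.

A homeomorphism $(\mathbb P^2,C)\to(\mathbb P^2,C')$ respects components, degrees and singular points. It preserves the orientation of $\mathbb P^2$ and acts on $H_2(\mathbb P^2)$ by a sign. So it preserves the orientations of all meridians or reverses them all. Hence, if it carries a subcurve $g=0$ of degree divisible by $n$ to $g'=0$, it lifts to the cyclic covers $w^n=g$ and $w^n=g'$. The lift extends over the branch curve by continuity. We use this throughout.

## 2. The three triplets

For $e\in\{0,1,2\}$ and a parameter $s$, consider the sextic $Q\cup K$, where
$$Q=G^2-NK.$$

| type | $K$ | $\ell$ | $G$ | $N$ |
|---|---|---|---|---|
| 1 | $z^2+2(x+y)z+2y^2+2ex^2$ | $z$ | $K-z^2$ | $4(x+y)^2+sx^2$ |
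| 2 | $z^2+2xz+y^2+ex^2$ | $z$ | $K-z^2$ | $sx^2$ |
| 3 | $y^2+2xy+z^2+ex^2$ | $y$ | $y^2$ | $sx^2$ |

**Combinatorics.** Let $s$ be general. In each type,
$$Q=cx^2z^2+x\,b(x,y)\,z+d(x,y),\qquad c\ne0 .$$
At $o=(0:0:1)\notin K$, give $x,y$ the weights $2,1$. The lowest terms of $Q$ are respectively
$$-sx^2-16xy^2-4y^4,\qquad (2x+y^2)^2-sx^2,\qquad y^4-sx^2 .$$
So $o$ is an $A_3$ point, and it is the only point of $Q$ on $x=0$. In the chart $x=1$, used for the rest of this section, $Q\setminus\{o\}$ is the curve
$$v^2=\Delta(y),\qquad v=2cz+b,\quad \Delta=b^2-4cd,\quad \deg\Delta=4 .$$

As $s$ varies, $Q$ moves in a pencil containing $x^2K$. The base points are $o$ and the points of $K\cap\ell$, and $x^2K$ is smooth at the latter. By Bertini's theorem, $Q\setminus\{o\}$ is smooth. Thus $\Delta$ has four simple roots and $Q$ is irreducible.

Since $Q\equiv\ell^4\pmod K$, we have $Q\cdot K=4(\ell\cdot K)$. In all three types:

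- For $e=2$, $K$ is smooth and transverse to $\ell$, giving $2A_7+A_3$.
- For $e=1$, $K$ is a line pair with its node off $\ell$, giving $2A_7+A_3+A_1$.
- For $e=0$, $K$ is smooth and tangent to $\ell$, giving $A_{15}+A_3$.

**The first square root.** Restrict the cover $w^2=K$ to $Q^\circ=Q\setminus(K\cup\{o\})$. In types 2 and 3 it is disconnected, with sheets $w=\pm G/\sqrt s$.

If it were disconnected in type 1, then $K$, and hence $N=G^2/K$, would be a square in $\mathbb C(y)(\sqrt\Delta)$. Then $N$ or $N\Delta$ would be a square in $\mathbb C(y)$. This is impossible, because $N$ has two simple roots and $\Delta$ has four. So type 1 differs from types 2 and 3.

**The second square root.** In types 2 and 3, the surface $S=\{w^2=K\}\subset\mathbb P^3$ is a smooth quadric or a quadric cone, so it is simply connected. The preimage of $Q$ lies in the smooth part of $S$ and has two irreducible components
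$$Q^\pm=\{G=\pm\sqrt s\,xw\}.$$
A homeomorphism between types 2 and 3 would lift to the quadrics. After composing with $w\mapsto-w$ if necessary, it would respect $Q^+$ and $Q^-$.

The group $\pi_1(S\setminus Q^-)$ is normally generated by one meridian. Hence $S\setminus Q^-$ has exactly one connected double cover, namely $u^2=G+\sqrt s\,xw$. Over $Q^+\setminus Q^-\cong Q^\circ$ this cover is $u^2=2G$. In type 3 it is disconnected, since $G=y^2$.

In type 2, $G=v/c+(\text{a polynomial in } y \text{ of degree}\le2)$. A square root of $G$ would be regular on the smooth curve $v^2=\Delta$. So it would equal $A(y)+B(y)v$ with polynomials $A,B$. Then $2AB=1/c$, so $A$ and $B$ are nonzero constants and $A^2+B^2\Delta$ has degree 4, a contradiction. The cover is therefore connected in type 2. This proves (A). ∎

**The pair $A_{15}+A_3+A_1$.** Take $e=0$, with $s=-2$ in type 1 and $s=27$ in type 3. The point $o$ is still $A_3$, and respectively
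$$\Delta=8(3y+1)^2N,\quad N=4y^2+8y+2,\qquad\text{and}\qquad \Delta=108\,y(y+3)^2(y-6).$$
So $Q$ is irreducible and has one further singularity, a node. The node is not the point $Q\cap K=(1:0:0)$.

In type 3 the cover $w^2=K$ is still disconnected over $Q^\circ$. In type 1, a continuous section $w$ would give a continuous function $G/w=\pm v/(\sqrt8\,(3y+1))$ on $Q^\circ$. But this function has opposite nonzero limits along the two branches of the node. So the cover is connected, and the two curves form a Zariski pair.

## 3. The four pairs with a cubic component

**Lemma 1.** *Let $A$ be an irreducible cubic, smooth or nodal. Let $B$ be another reduced cubic, missing the node of $A$. The cover $w^3=B$ is disconnected over $A\setminus B$ if and only if $A\cdot B=3(A\cdot L)$ for some line $L$.*

*Proof.* The cover is disconnected exactly when $B|_A$ has a continuous cube root. Such a root is a section of $\mathcal O_A(1)$ that is holomorphic on every branch and continuous at the node. It is therefore regular, so it is the restriction of a linear form $L$. Conversely, if $A\cdot B=3(A\cdot L)$, then $B/L^3$ is constant on $A$. ∎

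It now suffices to give, for each combinatorics, one sextic $A\cup B$ with such a line and one without. Note that a cubic whose only singularity is a node is irreducible.

**$A_{17}+2A_1$.** The nodal cubics $y^2=x^3-3x\pm2$ meet only at their flex at infinity, and $L=\{z=0\}$ works. For the partner take
$$yz^2-x^2z-xy^2+s(xyz-x^3-y^3),\qquad s=-3,\ -3\omega .$$
On the curve $xyz=x^3+y^3$, parametrized by $(t:t^2:1+t^3)$, these forms equal $t^8$. So the two cubics meet only at $(0:0:1)$. There they are smooth with tangent $y=0$, and neither has a flex. So $L$ does not exist.

Both cubics are smooth along $y=0$. For $y=1$, the discriminant in $z$ is $(x+s)(x^3+sx^2+4)$. For $s=-3$ this is $(x-3)(x-2)^2(x+1)$, and $x\mapsto\omega x$ gives the other case. So each cubic has exactly one singularity, a node.

**$3A_5+2A_1$, degrees (3,3).** The cubics $x^3-3x+2(y^3-3y)=\pm2$ each have one node. They meet with contact 3 at their three points at infinity, and $L=\{z=0\}$ works. For the partner take
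$$x^2y+y^2z+z^2x-s\,xyz,\qquad s=3,\ 3\omega .$$
These meet only at the three coordinate points, with contact 3 by symmetry. The points are not collinear, so $L$ does not exist.

Both cubics are smooth along $x=0$. For $x=1$, the discriminant in $z$ is $y(y(y-s)^2-4)$. For $s=3$ this is $y(y-1)^2(y-4)$, and $y\mapsto\omega y$ gives the other case. Again each cubic has just one node.

**The two pairs of degrees (3,2,1).** Let $(c,t)=(1,1)$ or $(27,3/4)$, and put
$$\sigma=x+y+z,\qquad A=\sigma^3-cxyz,\qquad \ell=\sigma-tz,$$
$$K=(A-\ell^3)/z=3t\sigma^2-3t^2\sigma z+t^3z^2-cxy .$$
The cubic $A$ is smooth for $c=1$. For $c=27$ it has one node, at $(1:1:1)\notin K$. The conic $K$ is smooth, since its determinant is a nonzero multiple of $c(t^2-3t+3)-3t^3$.

The lines $z=0$ and $x=0$ are flex tangents of $A$, and $K$ misses both flexes. On these lines $K$ restricts to $3t(x+y)^2-cxy$ and $t(3\sigma^2-3t\sigma z+t^2z^2)$. So both lines are transverse to $K$.

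We have $A\cdot K=3(\ell\cdot K)$, and $\ell$ is tangent to $K$ exactly when $c(t-1)^2=4t^3$. Hence the sextics $AKz$ and $AKx$ have the same combinatorics: $3A_5+2A_1$ for $c=1$, and $A_{11}+A_5+3A_1$ for $c=27$.

For $B=Kz$, the line $L=\ell$ works. For $B=Kx$, the divisor $A\cdot L$ would contain $\ell\cdot K$, which forces $L=\ell$. But $\ell$ misses the flex $(0:1:-1)$.

## 4. Coverings of the double plane

In this section $C=\{f=0\}$ is a sextic whose singularities other than nodes, called *essential*, are

- $3A_5$ or $E_6+A_{11}$, in which case $n=3$; or
- $2A_9$, in which case $n=5$.

Let $Y=\{w^2=f\}$ be the double plane and $Y^\circ$ its smooth part. Then
$$V=H^1(Y^\circ;\mathbb F_n)$$
is a topological invariant of $(\mathbb P^2,C)$. We use three classical facts.

1. The link $M_P$ of a singular point of $Y$ is $S^3/\Gamma_P$. For $A_{m-1}$, the group $\Gamma_P$ is cyclic of order $m$. For $E_6$, it has order 24 and abelianization $\mathbb Z/3$ [Du].
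2. Real function germs of types $A_{m-1}$ and $E_6$ have real normal forms $\pm y^2\pm x^m$ and $\pm x^4+y^3$ [AGV].
3. A smooth affine surface has the homotopy type of a 2-complex [M, §7].

By fact 1, $V_P=H^1(M_P;\mathbb F_n)$ is zero at a node. At an essential point it is one-dimensional, and $n$ divides $|\Gamma_P|$ exactly once.

**A local generator.** Suppose that $f=q^2+p^n$ near $P$, with germs $p,q$ vanishing at $P$. Then
$$(w+q)(w-q)=p^n. \tag{1}$$
The two factors have no common curve of zeros, so the divisor of $w+q$ is divisible by $n$. Hence $\sqrt[n]{w+q}$ defines an unramified cover of a punctured neighbourhood of $P$. Its class $\theta_P\in V_P$ assigns to a loop the winding number of $w+q$ modulo $n$.

We have $\theta_P\ne0$. Otherwise, since $Y$ is normal, $w+q$ would be the $n$-th power of a germ in the maximal ideal $\mathfrak m_P$. But $w+q\notin\mathfrak m_P^2$, because $w$ and two local coordinates of the plane form a basis of $\mathfrak m_P/\mathfrak m_P^2$.

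**Lemma 2.** *We have $V\ne0$ in each of the following cases.*

*(a) $n=3$ and $f=q^2+p^3$, with forms $q,p$ of degrees 3 and 2.*

*(b) $n=5$ and $f=(yG)^2+4yz^5$, with $G$ a conic through $(0:1:0)$.*

*Proof.* (a) By (1), $\sqrt[3]{w+q}$ defines an unramified cover of $Y^\circ$. It is nontrivial near any point where $p=q=0$.

(b) Along the curve over $y=0$, the sections $y$ and $w+yG$ vanish to orders 2 and 1. Elsewhere (1) applies. So $\sqrt[5]{y^2(w+yG)}$ defines an unramified cover of $Y^\circ$. It is nontrivial near $(0:1:0)$. ∎

**Lemma 3.** *For every essential point $P$, the restriction $V\to V_P$ is injective.*

*Proof.* Let $\alpha\in V$, let $\alpha_P$ be its restriction to $M_P$, and let $\beta$ be the Bockstein homomorphism. The links together bound a compact oriented 4-manifold in $Y^\circ$. Therefore
$$\sum_P\langle\alpha_P\smile\beta\alpha_P,[M_P]\rangle=0\quad\text{in }\mathbb F_n. \tag{2}$$

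If $\alpha_P\ne0$, its term in (2) is nonzero. Indeed, $\alpha_P$ stays nonzero on the lens space $S^3/(\mathbb Z/n)$ covering $M_P$. There $\beta:H^1\to H^2$ is an isomorphism of one-dimensional spaces, and Poincaré duality applies.

So if there are two essential points, $\alpha$ vanishes at both or at neither. If there are three $A_5$ points, the nonzero terms of (2) are equal: the oriented links are the same, and the two nonzero elements of $V_P$ differ by a sign. The number of nonzero terms is then 0 or 3.

Thus if $\alpha$ vanishes at one essential point, it vanishes on all links and extends to $Y$. It remains to show that $H^1(Y;\mathbb F_n)=0$. Let $R\subset Y$ be the ramification curve. By duality and fact 3, $H^1(Y,R)\cong H_3(Y\setminus R)=0$. So $H^1(Y)$ injects into $H^1(R)$, and the deck involution acts trivially on it. Since $n$ is odd, $H^1(Y)=H^1(\mathbb P^2)=0$. ∎

Suppose $f$ is real and $P$ is a real essential point. By fact 2, $f=\varepsilon q^2+p^n$ near $P$, with real germs $p,q$ and $\varepsilon=\pm1$. Call $\varepsilon$ the *sign* at $P$. At a double point it is the sign of the quadratic part of $f$. At $E_6$ it is the sign of $f$ along the tangent line.

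**Lemma 4 (sign test).** *If $f$ is real and has two real essential points of opposite signs, then $V=0$.*

*Proof.* Complex conjugation acts on $Y$. If $\varepsilon=1$, it takes $w+q$ to $\overline{w+q}$. This reverses winding numbers, so it acts on $V_P$ by $-1$.

If $\varepsilon=-1$, the generator of $V_P$ is given by $q+iw$, which conjugation takes to $\overline{q-iw}$. Since $(q+iw)(q-iw)=p^n$, it acts on $V_P$ by $+1$.

By Lemma 3, conjugation acts on $V$ both by $-1$ and by $+1$. ∎

**Lemma 5 (line test).** *Suppose that $f$ restricts to a nonzero square on a line $L$, that $L$ contains exactly one essential point $P$, and that $(L\cdot C)_P=2$. Then $V=0$.*

*Proof.* The line lifts to a sphere in $Y$. The small loops on this sphere around the singular points of $Y$ sum to zero in $H_1(Y^\circ)$. Any $\alpha\in V$ vanishes on the loops at nodes, hence also on the loop $\gamma$ at $P$.

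Write $f=q^2+p^n$ near $P$. For a suitable sign of $q$, the function $w+q$ has a simple zero on the sphere at $P$. So $\theta_P(\gamma)=1$, which forces $\alpha_P=0$. Lemma 3 gives $\alpha=0$. ∎

## 5. The remaining four pairs of (B) and (C)

In each case we give sextics $f_+$ and $f_-$ with the same combinatorics. Lemma 2 gives $V\neq0$ for $f_+$, and the sign test gives $V=0$ for $f_-$.

We use the identity
$$(a+b+a^2)(a+b+b^2)=(a+b-ab)^2+(a+b)^3 \tag{3}$$
and the following observation, which is immediate in the chart $(x/y,\,1/y)$.

> (∗) Let $\lambda\ne0$, $\kappa_1\ne\kappa_2$ and $k\in\{3,5\}$. Two branches $y=\lambda x^2+\tau+\kappa_jx^{4-k}+\cdots$, expanded in decreasing integer powers of $x$, are smooth at $(0:1:0)$ and have contact $k$ there.

**$E_6+A_{11}+2A_1$.** Take
$$f_+=(y+x^2+x^4)(y+x^2+y^2),$$
$$f_-=(3y+3x^2-3x^3+2x^4)(3y+3x^2+3xy-y^2).$$
Each quartic is the graph of a polynomial of degree 4, so its only singularity is an $E_6$ point at $(0:1:0)$. The conics are smooth. On the graphs they restrict to $x^6(x^2+2)$ and $-x^6(4x^2-12x+21)/9$, giving $A_{11}+2A_1$.

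The sextic $f_+$ is (3) with $a=x^2$ and $b=y$. The quadratic part of $f_-$ at the origin is $9y^2$. On the tangent $z=0$ at the $E_6$ point, $f_-=-2x^4y^2$. The signs are opposite.

**$3A_5+2A_1$, degrees (4,2).** Take
$$f_+=(a^2+x^2-1)(y^2+x^2-1),\qquad a=x^2-1-y,$$
$$f_-=(a^2+xa+x^2+a)(y+xy-x^2-y^2),\qquad a=y-2x^2 .$$
In the affine coordinates $(x,a)$, each quartic is a smooth conic with two distinct finite asymptotic slopes $a/x$. So it is irreducible, and by (∗) its only singularity is an $A_5$ point at $(0:1:0)$.

The first quartic restricts to $y^3(y+2)$ on the circle. The second conic is parametrized by $(t:t^2:1-t+t^2)$, and on it the homogenized second quartic equals $2t^3(t-1)^3(t^2+t+1)$. In both cases the components meet in $2A_5+2A_1$.

The sextic $f_+$ is (3) with $b=y$. The quadratic parts of $f_-$ at the $A_5$ points $(0:0:1)$ and $(0:1:0)$ are $y^2$ and $-z^2$.

**$3A_5+2A_1$, degrees (5,1).** With $h=xy$, take
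$$f_+=(x+4y)\big(x(h-1)^2+y(h-2)^2\big)=\big(x(h-1)+2y(h-2)\big)^2+h^3,$$
$$f_-=(x-y+1)\big(x(h+1)^2+y(h-1)^2+h^2-1\big).$$
Both quintics have the form
$$F=x(h-a)^2+y(h-b)^2+c(h-a)(h-b),$$
with $ab(a-b)\ne0$ and $c^2\ne4a,4b$. As a quadratic in $x$ over $\mathbb C(h)$, $xF$ has the nonsquare discriminant $(h-a)^2(h-b)^2(c^2-4h)$. Also $F$ has no factor $x$, $y$ or $h-\text{const}$. So $F$ is irreducible.

The point $(0:1:0)$ is a double point of $F$. With $u=1/y$,
$$uF=(h-b)^2+cu(h-a)(h-b)+u^2h(h-a)^2 .$$
Since $c^2\ne4b$, the branches there are $x/y=hu^2=bu^2+\kappa_ju^3+\cdots$ with $\kappa_1\ne\kappa_2$. So this point is $A_5$, and symmetrically so is $(1:0:0)$. A quintic has arithmetic genus 6, so there are no other singularities.

On their respective lines, the quintics restrict to $-16y^3(1+3y^2)$ and $2x^3(x^2+3x+3)$. This gives $A_5+2A_1$. The quadratic parts of $f_-$ at $(1:0:0)$ and $(0:1:0)$ are $y^2$ and $-x^2$.

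**$2A_9+A_1$.** Take $f_\pm=yF$, where
$$F=yG^2+xG\,B(G)+A(G),\qquad G=y+x^2+T .$$
For $f_+$, let $T=3$, $B=0$ and $A=4$, so that Lemma 2(b) applies. For $f_-$, put $r=\sqrt5$ and $k=5r-25$, and let
$$T=5+2r,\quad B=k(G-4r),\quad A=k\big(5G^2-(40+20r)G+176+80r\big).$$
In the affine coordinates $(x,G)$,
$$4F=\Delta(G)-(2xG-B)^2,\qquad \Delta=B^2+4(G^3-TG^2+A).$$
Expanding gives $\Delta_+=4(G-2)^2(G+1)$ and
$$\begin{aligned}\Delta_-&=4G^3+(230-158r)G^2+(12000-4800r)G+50400-24480r\\&=2(G+30-18r)^2(2G-5-7r).\end{aligned}$$

Since $A(0)\ne0$, the affine quintic is isomorphic to $\{v^2=\Delta(G),\ G\ne0\}$. So it is irreducible with one node. As $G\to0$, $xG$ tends to the two distinct nonzero values $(B(0)\pm\sqrt{\Delta(0)})/2$. By (∗), this gives two smooth branches with contact 5 at $(0:1:0)$. The genus formula leaves no room for further singularities or branches, so the quintic has $A_9+A_1$.

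On $y=0$ the homogenized quintics are $4z^5$ and $k(x+z)^5$. For the latter, note that $G=x^2+T$ gives
$$GB=k(x^4+10x^2+5),\qquad A=k(5x^4+10x^2+1).$$
Neither intersection point is the node: the first is at infinity, and the second has $G=6+2r$. So each is a second $A_9$ point of the sextic.

The quadratic part of $f_-$ at $(0:1:0)$ is $z^2$. At $(-1,0)$ it is $F_y(-1,0)\,y^2$, and
$$F_y(-1,0)=(6+2r)^2+8k=64\sqrt5-144<0 .$$
This completes the proof of (B) and (C). ∎

## 6. Three conics

Let $f_0f_1f_2$ be a union of smooth conics with singularities $3A_5+3A_1$. Each two conics meet in one $A_5$ point and one node. Let $P_i$ be the $A_5$ point not on $f_i$.

**Normal form.** Suppose two smooth conics $f,g$ pass through $P$, with $df=\kappa\,dg$ there. Then
$$\text{their contact at }P\text{ is at least }3\iff\det f=\kappa^3\det g. \tag{4}$$
Indeed, the conic $yz+\alpha x^2+\beta xy+\gamma y^2$ has determinant $-\alpha/4$ and branch $y=-\alpha x^2+\cdots$.

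By (4), the product of the ratios $df_1/df_2$, $df_2/df_0$, $df_0/df_1$, taken at $P_0,P_1,P_2$, is a cube root of unity. If the $P_i$ were points $t_i$ of a line, we could scale $f_i$ to restrict to $(t-t_j)(t-t_k)$. The product would then be $-1$. So the $P_i$ are not collinear, and we take them as the coordinate points.

No common tangent is a side of the coordinate triangle. After rescaling, the tangents at $P_0,P_1,P_2$ are $z+ay$, $x+z$, $x+y$, with $a\neq0$. Thus
$$\begin{aligned}f_0&=(x+y)(x+z)+\mu_0x^2,\\ f_1&=(x+y)(z+ay)+\mu_1y^2,\\ f_2&=(x+z)(y+z/a)+\mu_2z^2.\end{aligned}$$
Here $\det f_i=-\mu_i/4$, and the three ratios are $a,1,1$. So the contact conditions (4) say exactly that
$$\mu_0=\mu_1=\mu_2=:\mu\ne0,\qquad a^3=1 .$$

Put $\xi=(1+\mu)x$, $\eta=(a+\mu)y$ and $\zeta=(a^2+\mu)z$. Then
$$f_0-f_1=(x+y)(\xi-\eta),\qquad f_0-f_2=(x+z)(\xi-\zeta),$$
$$f_1-af_2=a(z+ay)(a\eta-\zeta).$$
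The combinatorics can fail in only three ways.

- A contact exceeds 3. This means that a second factor above is a multiple of the first, that is, $-2\mu\in\{1+a,\,1+a^2,\,a+a^2\}$.
- Some $P_i$ lies on $f_i$. This means $-\mu\in\{1,a,a^2\}$.
- Another point lies on all three conics, and hence on all three second factors. Outside the previous case, this happens exactly when $a=1$ and $\mu=-4$, at $(1:1:1)$.

Exchanging $y$ and $z$ replaces $a$ by $a^{-1}$. So, up to projective equivalence, our curves are exactly the members of two families:
$$\mathcal X:\ a=1,\ \ \mu\notin\{0,-1,-4\};\qquad\quad \mathcal Y:\ a=\omega,\ \ \mu^3\notin\{0,-1,1/8\}.$$
These are the families $X_\lambda,Y_\lambda$ of [YX], with $\lambda=\mu+1$ and $(x,y,z)=(-x_0,x_1,x_2)$. The excluded values correct the lists given there.

**Each family has one topological type.** Its parameter space is connected. Blow up each $A_5$ point three times, simultaneously in the family. The total transform is then a divisor with relative normal crossings in a smooth proper family. By Ehresmann's theorem, applied with vector fields tangent to this divisor, any two fibres are diffeomorphic by a map preserving its components. This map descends to a homeomorphism of the pairs $(\mathbb P^2,C)$.

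**The two types differ.** Let $e_j$ be the elementary symmetric functions of $x,y,z$. In $\mathcal X$, put $p=e_2/(1+\mu)$. Up to a constant, the sextic is
$$(p+x^2)(p+y^2)(p+z^2)=(e_3-pe_1)^2+p(e_2-p)^2=(e_3-pe_1)^2+\mu^2p^3 .$$
So $V\ne0$ by Lemma 2.

In $\mathcal Y$, consider the line $L:\xi=\eta$. It passes through $P_2$, is not tangent there, and misses $P_0$ and $P_1$. On $L$ we have $f_0=f_1$. Substituting $(x,y)=((a+\mu)t,(1+\mu)t)$ turns $f_2$ into a quadratic form in $t,z$ with discriminant
$$(2-a\mu)^2-4(1+\mu^3)=-\nu(4\nu^2-\nu+4),\qquad \nu=a\mu .$$
This vanishes at the admissible value $\nu=(1+3\sqrt{-7})/8$. For that curve $f_0f_1f_2|_L$ is a square, so $V=0$ by Lemma 5. Hence there are exactly two topological types.

**The auxiliary conic.** A conic $\alpha yz+\beta zx+\gamma xy$ with intersection number 4 at each $P_i$ must have its differential there proportional to the common tangent. This forces $\alpha=\beta=\gamma$ and $a=1$. Conversely, for $a=1$ the conic $e_2$ is tangent at all three points. Bézout's theorem then makes each intersection number exactly 4.

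**The auxiliary cubic.** We follow the computation in [YX]. A cubic as in (D) with its node at $P_0$ must have contact 3 with $f_0$ at $P_1$ and $P_2$. Tangency gives it the form
$$y^2(x+z)+rz^2(x+y)+sxyz .$$
Contact 3 gives $r-s=\mu$ and $1-s=r\mu$. Since $\mu\ne-1$, we get $r=1$ and $s=1-\mu$. One branch at $P_0$ must be tangent to $z+ay=0$, which gives $s=a+a^{-1}$.

For $a=1$ this is the excluded value $\mu=-1$. For $a=\omega$ it gives $\mu=2$ and the irreducible nodal cubic $x(y^2-yz+z^2)+yz(y+z)$. Its three intersection numbers are at least 6, hence exactly 6 by Bézout's theorem.

The coordinates $(y,z/a,x)$ permute the $P_i$ cyclically and replace $\mu$ by $\mu/a$. So the cubic exists exactly for the members of $\mathcal Y$ with $\mu^3=8$. This proves (D). ∎

These members are $Y_3$ and $Y_{\pm\sqrt{-3}}$, the proposed third type in [YX]. They lie in the connected family $\mathcal Y$, so they have the same embedded topology as its other members. There is therefore no Zariski triplet with this combinatorics.
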